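\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\title{\bf Borel semi-invariants on the nilpotent cone via the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Borel subgroup $B$ of $\GL_n(\mathbf{C})$ acts on the nilpotent cone by conjugation, and a theorem of M. Boos states that certain block determinants generate the semi-invariant ring. We give a short proof which uses only linear algebra. Polynomial functions are written as combinations of maximal minors of one matrix. This moves the problem to an exterior algebra, where a single operator identity solves it. The proof applies to every conjugation-stable closed variety of matrices, and it shows that determinants of size $nd$ with linear blocks suffice in degree $d$.
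\end{abstract}

\section{Introduction}\label{intro}
The semi-invariants of a Borel subgroup on an affine $\GL_n$-variety are the highest weight vectors of its coordinate ring. They determine this ring as a representation, and they are needed to form quotients by the Borel subgroup $B$ or by its unipotent radical $U$. A basic case is the conjugation action on the cone $\N$ of complex nilpotent $n\times n$-matrices.\\[1ex]
M. Boos and M. Reineke \cite{BoRe} constructed $B$-semi-invariants $f^{\Pa}$ on $\N$ as determinants of block matrices whose blocks are lower left corners of polynomials in $N\in\N$. Boos then proved that these functions generate the semi-invariant ring and span the $U$-invariant ring \cite[Theorem 5.2, Corollary 5.3]{Bo}. Our aim is a simpler proof of this result.\\[1ex]
The argument in \cite{Bo} passes to representations of a quiver through an associated fibre bundle and extends functions across a subset of codimension at least two. It then applies the theorem of A. Schofield and M. Van den Bergh \cite{SvB} on determinantal semi-invariants of quivers and translates the result back. Most of the difficulty lies in the quiver theorem. Its proof combines Weyl's first fundamental theorem with polarization, an analysis of contractions along paths and cycles, and an interpolation argument; for other approaches, see \cite{DW,DZ}.\\[1ex]
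Spanning sets of a different shape are due to R. Tange \cite{Ta} and, in arbitrary characteristic, to A. Dent and R. Tange \cite{DT}. They are finite in each weight, which is finer information. Their construction relies on the invariant theory of a matrix together with vectors and covectors, on a Howe duality, and on the combinatorics of skew tableaux.\\[1ex]
The proof below uses none of these results and no geometric property of $\N$. Section \ref{theor} fixes the notation.\\[1ex]
In Section \ref{transsect}, Cramer's rule yields a linear map $\Theta$ from an exterior power to the coordinate ring whose image contains all functions up to a given degree. The $U$-invariants lift along $\Theta$.\\[1ex]
In Section \ref{extsect}, we find the $U$-invariants of the exterior algebra. The answer is classical: it is a form of skew Howe duality \cite[Section 4]{Ho}. The method is a version of B. Kostant's Laplacian argument \cite{Ko}. The part we need takes a few lines, and we prove it in full.\\[1ex]
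In Section \ref{generation}, we observe that $\Theta$ maps a spanning set of these invariants to the block determinants themselves, which proves the theorem. The contribution of this note is the reduction by means of $\Theta$, which we have not seen elsewhere.

\section{Theoretical background}\label{theor}
We work over $K:=\mathbf{C}$. Let $V:=K^n$ with standard basis $e_1,\dots,e_n$, and let $U\subset B\subseteq\GL_n$ be the groups of upper unitriangular and of invertible upper triangular matrices.

\subsection{(Semi-) Invariants}
Throughout, $X\subseteq K^{n\times n}$ is a closed subvariety which is stable under conjugation by $\GL_n$, for example $X=\N$. The group $\GL_n$ acts on $K[X]$ by $(g.f)(N)=f(g^{-1}Ng)$. We write $K[X]_{\leq d}$ for the space of functions given by polynomials of degree at most $d$ in the entries $N_{i,j}$.\\[1ex]
A function $f\in K[X]$ is a \textit{$B$-semi-invariant of weight $\chi$}, where $\chi$ is a character of $B$, if $f(bNb^{-1})=\chi(b)f(N)$ for all $b\in B$ and $N\in X$. The semi-invariants of all weights span the ring $K[X]^B_*$. Characters are written additively. They are the integer combinations of the characters $\omega_i\colon b\mapsto b_{i,i}$, so they are trivial on $U$ and
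\[K[X]^B_*\subseteq K[X]^U.\]

\subsection{Exterior algebras}
Let $W$ be a vector space with basis $w_1,\dots,w_m$, and let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra of $V\otimes W$. The groups $\GL_n$ and $\GL(W)$ act on $\Lambda$ by algebra automorphisms, and the two actions commute.\\[1ex]
A \textit{cell} is a pair $p=(i,k)$ with row index $1\leq i\leq n$ and column index $1\leq k\leq m$. We put $\xi_p=\xi_{ik}:=e_i\otimes w_k$. For a set $S$ of cells, let $\xi_S$ be the product of the $\xi_p$ with $p\in S$ in a fixed order. These monomials form a basis of $\Lambda$.\\[1ex]
Left multiplication by $\xi_p$ is also denoted by $\xi_p$. The contraction $\partial_p$ is defined by $\partial_p(\xi_p\wedge\xi_S)=\xi_S$ and $\partial_p(\xi_S)=0$ for $p\notin S$. Any two of these operators anticommute if they belong to different cells. For $i\neq j$ and $k\neq l$, we set
\[E_{ij}:=\sum_{h=1}^m\xi_{ih}\partial_{jh}\qquad\textrm{and}\qquad F_{kl}:=\sum_{h=1}^n\xi_{hk}\partial_{hl}.\]
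These are the derivatives at $t=0$ of the actions of the elementary transformations $e_j\mapsto e_j+te_i$ and $w_l\mapsto w_l+tw_k$. Hence $E_{ij}$ annihilates $\Lambda^U$ for $i<j$, and $F_{kl}$ preserves every $\GL(W)$-stable subspace.\\[1ex]
We need the following standard case of complete reducibility.
\begin{lemma}\label{complement}
Let $G$ be $\GL_n$ or $\GL(W)$, and let $M'\subseteq M$ be $G$-stable subspaces of $\Lambda$. Then $M'$ has a $G$-stable complement in $M$.
\end{lemma}
\begin{proof}
Take the hermitian form for which the monomials are orthonormal. The adjoint of the action of $g\in G$ is the action of its conjugate transpose. Hence the orthogonal complement of $M'$ in $M$ is $G$-stable.
\end{proof}

\section{Translation to the exterior algebra}\label{transsect}
Fix $d\geq 1$ and let $W\subset K[x]^d$ be the space of $d$-tuples of polynomials of degree at most one. Each $N\in X$ gives a linear map
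\[\varphi_N\colon V\otimes W\rightarrow V^d=K^{nd};\quad v\otimes(Q_1,\dots,Q_d)\mapsto\big(Q_1(N)v,\dots,Q_d(N)v\big).\]
Its maximal minors define a linear map $\Theta\colon\Lambda^{nd}\rightarrow K[X]$, namely
\[\Theta(y_1\wedge\dots\wedge y_{nd})(N):=\det\big(\varphi_N(y_1)\mid\dots\mid\varphi_N(y_{nd})\big)\quad\textrm{for}~y_1,\dots,y_{nd}\in V\otimes W.\]
\begin{lemma}\label{lift}
Every $U$-invariant $f\in K[X]_{\leq d}$ equals $\Theta(z)$ for a $U$-invariant $z\in\Lambda^{nd}$.
\end{lemma}
\begin{proof}
\textit{The image of $\Theta$ contains $K[X]_{\leq d}$:}\\[1ex]
If the $i$-th column of the $n\times n$ identity matrix is replaced by $Ne_j$, the determinant becomes $N_{i,j}$. Thus every monomial of degree at most $d$ is the determinant of a block diagonal matrix with $d$ blocks, each of which is such a matrix or the identity. Let $\varepsilon_h\in W$ be the $h$-th unit tuple. The columns passing through the $h$-th block have the form $\varphi_N(e_j\otimes\varepsilon_h)$ or $\varphi_N(e_j\otimes x\varepsilon_h)$, so the monomial lies in the image of $\Theta$.\\[1ex]
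\textit{The preimage of $f$ can be chosen invariant:}\\[1ex]
For $g\in\GL_n$ and $Q\in K[x]$ we have $Q(N)gv=gQ(g^{-1}Ng)v$. Taking determinants gives
\[\Theta(g.z)=\det(g)^d\cdot g.\Theta(z).\]
Hence $\ker\Theta$ is $\GL_n$-stable, and it has a $\GL_n$-stable complement $C$ in $\Lambda^{nd}$ by Lemma \ref{complement}. Choose $z\in C$ with $\Theta(z)=f$. Then $u.z-z\in C\cap\ker\Theta=0$ for all $u\in U$.
\end{proof}

\section{Unipotent invariants in the exterior algebra}\label{extsect}
In this section, $W$ is any vector space with basis $w_1,\dots,w_m$. For cells $p=(i,k)$ and $q=(j,l)$, we write $p\prec q$ if either $i<j$ and $k=l$, or $i=j$ and $k<l$. For a set $S$ of cells, let
\[\nu(S):=\sharp\{(p,q)\mid p\prec q,~p\notin S,~q\in S\}.\]
Thus $\nu(S)=0$ if and only if $S$ is a Young diagram.
\begin{lemma}\label{laplace}
The operator
\[L:=\sum_{i<j}E_{ji}E_{ij}+\sum_{k<l}F_{lk}F_{kl}\]
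satisfies $L(\xi_S)=\nu(S)\cdot\xi_S$ for every set $S$ of cells.
\end{lemma}
\begin{proof}
By definition,
\[L=\sum_{i<j}\sum_{k,l}\xi_{jl}\partial_{il}\xi_{ik}\partial_{jk}+\sum_{k<l}\sum_{i,j}\xi_{jl}\partial_{jk}\xi_{ik}\partial_{il}.\]
Consider the terms with $i\neq j$ and $k\neq l$. Their four factors belong to different cells and, therefore, anticommute. If $T_{ijkl}$ denotes the term in the first sum, then the term in the second sum is $-T_{ijkl}$, and $T_{ijkl}=T_{jilk}$. Consequently,
\[\sum_{i<j,~k\neq l}T_{ijkl}~=~\frac12\sum_{i\neq j,~k\neq l}T_{ijkl}~=~\sum_{i\neq j,~k<l}T_{ijkl},\]
and all these terms cancel in $L$. The remaining ones give
\[L=\sum_{p\prec q}\xi_q\partial_p\xi_p\partial_q.\]
The summand of $(p,q)$ fixes $\xi_S$ if $q\in S$ and $p\notin S$, and annihilates it otherwise.
\end{proof}
For $w\in W$ and $a\in\{1,\dots,n\}$, we define
\[\delta_a(w):=(e_1\otimes w)\wedge\dots\wedge(e_a\otimes w)\in\Lambda^a.\]
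This element is $U$-invariant, because $e_1\wedge\dots\wedge e_a$ is.
\begin{lemma}\label{extinv}
The algebra $\Lambda^U$ is generated by the elements $\delta_a(w)$.
\end{lemma}
\begin{proof}
Let $D\subseteq\Lambda^U$ be the subalgebra which they generate. Both $D$ and $\Lambda^U$ are $\GL(W)$-stable, so $\Lambda^U=D\oplus C$ with a $\GL(W)$-stable subspace $C$ by Lemma \ref{complement}.\\[1ex]
Suppose $C\neq 0$. Each $F_{kl}$ with $k<l$ preserves $C$ and lowers the sum of the column indices of a monomial, so all sufficiently long products of these operators vanish. Starting with a non-zero element of $C$, we apply them for as long as the result is non-zero. We arrive at $0\neq z\in C$ with $F_{kl}(z)=0$ for all $k<l$.\\[1ex]
Since $z$ is $U$-invariant, also $E_{ij}(z)=0$ for all $i<j$. Hence $L(z)=0$. By Lemma \ref{laplace}, $z$ is a combination of monomials $\xi_S$ of Young diagrams $S$. If such an $S$ has column lengths $a_1,\dots,a_t$, then
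\[\xi_S=\pm\,\delta_{a_1}(w_1)\wedge\dots\wedge\delta_{a_t}(w_t)\in D.\]
Thus $z\in C\cap D=0$, a contradiction.
\end{proof}

\section{Generation of (semi-) invariant rings}\label{generation}
We recall the functions constructed in \cite{BoRe}. For an $n\times n$-matrix $A$, let $A_{(a,a')}$ be its lower left corner with $a$ rows and $a'$ columns. A \textit{datum} $\Pa=((a_i)_i,(a'_j)_j,(\Pa_{i,j})_{i,j})$ consists of integers $a_1,\dots,a_s,a'_1,\dots,a'_t\in\{1,\dots,n\}$ with $\sum_ia_i=\sum_ja'_j$ and of an $s\times t$-matrix of polynomials $\Pa_{i,j}\in K[x]$. It defines the function
\[f^{\Pa}\colon X\rightarrow K;\quad N\mapsto\det\big(\Pa_{i,j}(N)_{(a_i,a'_j)}\big)_{i,j}.\]
The next statement is \cite[Proposition 5.3]{BoRe}; we include the short verification.
\begin{proposition}\label{semiprop}
The function $f^{\Pa}$ is a $B$-semi-invariant of weight
\[\sum_{i=1}^s(\omega_{n-a_i+1}+\dots+\omega_n)-\sum_{j=1}^t(\omega_1+\dots+\omega_{a'_j}).\]
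\end{proposition}
\begin{proof}
Replace $N$ by $bNb^{-1}$ with $b\in B$. As $b$ is upper triangular, the $i$-th block row is multiplied on the left by the lower right $a_i\times a_i$-corner of $b$. The $j$-th block column is multiplied on the right by the upper left $a'_j\times a'_j$-corner of $b^{-1}$. Now take determinants.
\end{proof}
For $X=\N$, the first assertion of the following theorem gives \cite[Theorem 5.2]{Bo} and \cite[Corollary 5.3]{Bo}.
\begin{theorem}\label{genersemi}
Let $X\subseteq K^{n\times n}$ be a closed subvariety which is stable under conjugation. The rings $K[X]^B_*$ and $K[X]^U$ coincide and are spanned by the functions $f^{\Pa}$.\\[1ex]
More precisely, for $d\geq1$, every $U$-invariant in $K[X]_{\leq d}$ is a linear combination of functions $f^{\Pa}$ with $s=d$, with $a_1=\dots=a_d=n$, and with all $\Pa_{i,j}$ of degree at most one.
\end{theorem}
\begin{proof}
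Let $f\in K[X]_{\leq d}$ be $U$-invariant, and take $W$ and $\Theta$ as in Section \ref{transsect}. By Lemma \ref{lift} and Lemma \ref{extinv}, $f$ is a linear combination of functions
\[\Theta\big(\delta_{a'_1}(\Pa_1)\wedge\dots\wedge\delta_{a'_t}(\Pa_t)\big),\]
where $\Pa_j=(\Pa_{1,j},\dots,\Pa_{d,j})\in W$ and $a'_1+\dots+a'_t=nd$. In the determinant which defines this function, the factor $\delta_{a'_j}(\Pa_j)$ contributes the first $a'_j$ columns of the matrices $\Pa_{1,j}(N),\dots,\Pa_{d,j}(N)$, placed below one another. The function is, therefore,
\[N\mapsto\det\big(\Pa_{i,j}(N)_{(n,a'_j)}\big)_{i,j}=f^{\Pa}(N).\]
This proves the second assertion. Together with Proposition \ref{semiprop}, it yields
\[K[X]^U\subseteq\sum_{\Pa}K\cdot f^{\Pa}\subseteq K[X]^B_*\subseteq K[X]^U,\]
which proves the first one.
\end{proof}
The case of a parabolic subgroup follows by comparing weights.
\begin{corollary}\label{parabolic}
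Let $P\supseteq B$ be the stabilizer of the subspaces $\langle e_1,\dots,e_{n_k}\rangle$, where $0<n_1<\dots<n_r=n$. The $P$-semi-invariant ring of $X$ is spanned by those $f^{\Pa}$ for which $a_i=n$ and $a'_j\in\{n_1,\dots,n_r\}$ for all $i$ and $j$.
\end{corollary}
\begin{proof}
These functions are $P$-semi-invariant by the computation in Proposition \ref{semiprop}. Conversely, let $f$ be a $P$-semi-invariant. Its weight restricts to a character $\sum_i c_i\omega_i$ of $B$ with $c_i=c_{i+1}$ for $i\notin\{n_1,\dots,n_r\}$. Expand $f$ as in the second assertion of Theorem \ref{genersemi}. Since the sum of the weight spaces is direct, we may keep only the summands which have the weight of $f$. For each of them, Proposition \ref{semiprop} gives $c_{i+1}-c_i=\sharp\{j\mid a'_j=i\}$ for $i<n$. Hence all $a'_j$ lie in $\{n_1,\dots,n_r\}$.
\end{proof}
We close with an example of how linear blocks account for higher powers of $N$.
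\begin{example}
Let $n=3$ and consider the semi-invariant $f(N)=(N^2)_{3,1}$ of degree $d=2$. For the datum
\[\Pa=\left((3,3),~(3,1,2),~\begin{pmatrix}1&-x&0\\ x&0&1\end{pmatrix}\right),\]
block elimination gives
\[f^{\Pa}(N)=\det\left(\begin{array}{c|c|cc}I_3&-Ne_1&0&0\\ \hline N&0&e_1&e_2\end{array}\right)=\det\big(N^2e_1\mid e_1\mid e_2\big)=f(N).\]
\end{example}

\begin{thebibliography}{9}
\bibitem{Bo} M. Boos, \textit{Non-reductive conjugation on the nilpotent cone}, Algebr. Represent. Theory 17 (2014). Statements are numbered as in arXiv:1504.05374.

\bibitem{BoRe} M. Boos and M. Reineke, \textit{$B$-orbits of $2$-nilpotent matrices and generalizations}, in: Highlights in Lie Algebraic Methods, Progr. Math. 295, Birkh\"auser, 2012; arXiv:1004.1996.

\bibitem{DT} A. Dent and R. Tange, \textit{Bases for spaces of highest weight vectors in arbitrary characteristic}, arXiv:1610.06948.

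\bibitem{DW} H. Derksen and J. Weyman, \textit{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem{DZ} M. Domokos and A. N. Zubkov, \textit{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001), 9--24.

\bibitem{Ho} R. Howe, \textit{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, in: The Schur Lectures (1992), Israel Math. Conf. Proc. 8, 1995, 1--182.

\bibitem{Ko} B. Kostant, \textit{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. (2) 74 (1961), 329--387.

\bibitem{SvB} A. Schofield and M. Van den Bergh, \textit{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. (N.S.) 12 (2001), 125--138; arXiv:math/9907174.

\bibitem{Ta} R. Tange, \textit{Highest weight vectors and transmutation}, arXiv:1502.04867.
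\end{thebibliography}

\end{document}
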